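# Optimality conditions for a nonlocal tumor growth model from one duality identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rocca, Scarpa and Signori proved first-order optimality conditions for parameter identification in a nonlocal Cahn–Hilliard tumor model with relaxation parameters $\varepsilon,\tau\ge0$. They treat $\varepsilon,\tau>0$ by differentiating the control-to-state map, and reach the other three cases through three singular limits. We prove all four cases at once, at fixed $\varepsilon$ and $\tau$, from one linear estimate and an exact formula for the increment of the cost. The same argument gives uniqueness of the state for $\tau=0<\varepsilon$ with active transport.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain and $Q=\Omega\times(0,T)$. Put $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_nv=0\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $H$, and $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. We abbreviate $L^2(0,T;V)$ to $L^2V$, and so on. Throughout, $\Delta:V\to V^*$ is the weak Neumann Laplacian.

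The model is

$$(\varepsilon\mu+\varphi)_t-\Delta\mu=(P\sigma-A)f(\varphi),\tag{1a}$$

$$\mu=\tau\varphi_t+a\varphi-J*\varphi+F'(\varphi)-\chi\sigma,\tag{1b}$$

$$\sigma_t-\Delta(\sigma-\eta\varphi)=-B(\sigma-\sigma_S)-C\sigma f(\varphi),\tag{1c}$$

$$(\varepsilon\mu+\varphi)(0)=\varepsilon\mu_0+\varphi_0,\qquad \tau\varphi(0)=\tau\varphi_0,\qquad \sigma(0)=\sigma_0.\tag{1d}$$

Here $(J*v)(x)=\int_\Omega J(x-y)v(y)\,dy$ and $a=J*1$. The control $u=(P,\chi,\eta,C)$ ranges over

$$U=[0,P_{\max}]\times[0,\chi_{\max}]\times[0,\eta_{\max}]\times[0,C_{\max}].$$

One minimizes, subject to (1),

$$\mathcal J(\varphi,u)=\frac{\beta_\Omega}2\|\varphi(T)-\varphi_\Omega\|^2+\frac{\beta_Q}2\int_Q|\varphi-\varphi_Q|^2+\frac12(u-u_*)\cdot\alpha(u-u_*),$$

where $\beta_\Omega,\beta_Q\ge0$, $u_*\in\mathbb R^4$, and $\alpha$ is a nonnegative diagonal matrix.

**Known results.** Scarpa and Signori [SS] constructed solutions of (1). Rocca, Scarpa and Signori [RSS, Theorems 3.6, 4.6, 4.12, 4.18] proved the optimality conditions in the four cases where each of $\varepsilon,\tau$ is positive or zero. For $\varepsilon,\tau>0$ they use strong stability estimates, solve the linearized system, and prove that the control-to-state map is Fréchet differentiable. For each other case they introduce an adapted cost in the manner of Barbu [Ba], prove convergence of its minimizers, and take a singular limit in the adjoint system.

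I know of no other proof for (1). Later work on related models also uses approximation [DRST, CRS]. Fornoni [Fo] treats a different unrelaxed nonlocal model directly, for $\chi=0$, using weighted maximal regularity and differentiability of the control-to-state map.

**What is new.**

- One argument covers all four cases. It uses no derivative of the state with respect to the control, no adapted cost, and no limit in $\varepsilon$ or $\tau$. The only imported fact about (1) is that each control has a solution.
- The reduced cost is differentiable at every control, in all four cases.
- The state is unique for $\tau=0<\varepsilon$ even if $\eta>0$. In [SS, RSS] this is obtained only for $\eta=0$.

The idea is to subtract two state systems without linearizing and to solve the adjoint of the resulting exact linear system. This is the averaged adjoint method of Sturm [St]; see also [DS]. We also use the same identity for stability, as in Holmgren's duality argument. The auxiliary differentiability and convergence results of [RSS] are not needed and are not reproved.

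## 2. Statement

### Assumptions

We always assume the following.

- $A,B\ge0$, $\sigma_S\in L^\infty(Q)$, $\varphi_Q\in L^2(Q)$ and $\varphi_0,\mu_0,\sigma_0,\varphi_\Omega\in H$.
- $f\in C^1(\mathbb R)$, with $f$ and $f'$ bounded.
- $J\in W^{1,1}_{\rm loc}(\mathbb R^d)$ is even.
- $F\in C^2(-\ell,\ell)$ with $0<\ell\le\infty$, $F'(0)=0$, and $a(x)+F''(s)\ge C_0>0$.

Put $a^*=\sup_{x\in\Omega}\int_\Omega|J(x-y)|\,dy$ and $b^*=\sup_{x\in\Omega}\int_\Omega|\nabla J(x-y)|\,dy$. Then

$$\|J*v\|_s\le a^*\|v\|_s,\qquad\|\nabla(J*v)\|_s\le b^*\|v\|_s\qquad(1\le s\le\infty).\tag{2}$$

There are four regimes.

| Regime | Relaxation | Further assumptions |
|---|---|---|
| I | $\varepsilon,\tau>0$ | $F'(s)\to\pm\infty$ as $s\to\pm\ell$; $\varphi_0,\mu_0,\sigma_0\in V\cap L^\infty(\Omega)$; $\Vert\varphi_0\Vert_\infty<\ell$ |
| II | $\varepsilon=0<\tau$ | $\eta_{\max}=0$ |
| III | $\tau=0<\varepsilon$ | $\beta_\Omega=0$; $\varepsilon(a^*)^2+4\chi_{\max}\eta_{\max}<4C_0$ |
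| IV | $\varepsilon=\tau=0$ | $\eta_{\max}=0$; $\beta_\Omega\varphi_\Omega\in V$ |

In II–IV we also assume $\ell=\infty$, $F(\varphi_0)\in L^1(\Omega)$ and, for some $c_F,C_F>0$,

$$|F''(s)|\le C_F(1+s^2),\qquad F(s)\ge c_Fs^4-C_F.\tag{3}$$

A *state* for $u$ is a solution of (1) with

$$\varphi\in L^\infty H\cap L^2V,\qquad\mu,\sigma\in L^2V,\qquad\varepsilon\mu+\varphi,\ \sigma\in H^1V^*,\qquad\tau\varphi\in H^1H\cap L^\infty V.$$

In regime I we also require $\mu,\sigma\in H^1H$ and $\|\varphi\|_{L^\infty(Q)}<\ell$. No bound uniform in $u$ is assumed.

### The adjoint system

Consider the linear system

$$-(p+\tau q)_t+mq-J*q+\eta\Delta r=c_1p+c_2r+g,\tag{4a}$$

$$-\varepsilon p_t-\Delta p=q,\tag{4b}$$

$$-r_t-\Delta r=\chi q+c_3p+c_4r,\tag{4c}$$

$$\varepsilon p(T)=0,\qquad(p+\tau q)(T)=g_T,\qquad r(T)=0.\tag{4d}$$

A *solution* is a triple with

$$p,r\in L^2W,\qquad q\in L^2H,\qquad\varepsilon p,\ r\in H^1H,\qquad\tau q\in L^\infty H,\qquad p+\tau q\in H^1V^*$$

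that satisfies (4), where (4a) is tested against $W$.

The *adjoint system* at a control $\bar u$ with state $(\bar\varphi,\bar\mu,\bar\sigma)$ is (4) with $\chi=\bar\chi$, $\eta=\bar\eta$ and

$$\begin{gathered}m=a+F''(\bar\varphi),\qquad g=\beta_Q(\bar\varphi-\varphi_Q),\qquad g_T=\beta_\Omega(\bar\varphi(T)-\varphi_\Omega),\\ c_1=(\bar P\bar\sigma-A)f'(\bar\varphi),\quad c_2=-\bar C\bar\sigma f'(\bar\varphi),\quad c_3=\bar Pf(\bar\varphi),\quad c_4=-B-\bar Cf(\bar\varphi).\end{gathered}\tag{5}$$

Define

$$\mathcal G(p,q,r)=\Big(\int_Q\bar\sigma f(\bar\varphi)p,\ \int_Q\bar\sigma q,\ \int_Q\nabla\bar\varphi\cdot\nabla r,\ -\int_Q\bar\sigma f(\bar\varphi)r\Big)\in\mathbb R^4.$$

**Theorem.** *In any of the regimes I–IV, suppose that every $u\in U$ has a state. Then:*

1. *The state is unique, so $j(u)=\mathcal J(\varphi_u,u)$ is well defined.*
2. *At every $\bar u\in U$ the adjoint system has exactly one solution $(\bar p,\bar q,\bar r)$. It has $\bar p,\bar r\in L^\infty V$, and (4a) holds in $L^2V^*$.*
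3. *The function $j$ is differentiable on $U$, with $\nabla j(\bar u)=\mathcal G(\bar p,\bar q,\bar r)+\alpha(\bar u-u_*)$.*
4. *Optimal controls exist, and every locally optimal $\bar u$ satisfies*

$$\big[\mathcal G(\bar p,\bar q,\bar r)+\alpha(\bar u-u_*)\big]\cdot(u-\bar u)\ge0\qquad\text{for all }u\in U.\tag{6}$$

### Relation to the statements in [RSS]

Regimes I–IV contain the settings of Theorems 3.6, 4.6, 4.12 and 4.18 of [RSS], respectively. Only the inequality in III needs checking. There [RSS] assume

$$\varepsilon<\frac{2C_0}{3(a^*+b^*)^2},\qquad\chi_{\max}^2+\eta_{\max}^2<\frac49C_0,$$

so $\varepsilon(a^*)^2+4\chi_{\max}\eta_{\max}<(\frac23+\frac89)C_0<4C_0$.

Under the hypotheses of each of those four theorems, every $u\in U$ has a state in the above sense. This is the existence theory of [SS], recalled in [RSS, Theorems 2.2 and 2.4–2.6]. In III the solutions constructed there satisfy (1d), because $\varepsilon\mu+\varphi$ is obtained as a weak limit in $H^1V^*$. Thus our existence hypothesis adds nothing in their setting.

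Two points concern the printed formulas.

- Theorem 3.6 of [RSS] writes the third entry of $\mathcal G$ as $-\int_Q\Delta\bar\varphi\,r$. This is the same under the condition $\partial_n\bar\varphi=0$, which they impose in the presence of active transport.
- In Section 4 of their arXiv version, $\int_Q\bar\sigma q$ has the opposite sign, the third entry of $\mathcal G$ is missing from Theorem 4.12, and the weak adjoint equations omit the terms with $A$ and $B$ (and once a factor $q$). These formulas are presented as limits of those in their Section 3, which agree with ours, so the discrepancies are misprints. Part 3 of the Theorem confirms the form (6).

## 3. The linear estimate

The letter $K$ denotes constants that may change from line to line and may depend on the fixed data, including $\varepsilon$ and $\tau$. Let $X=H$ in I and II, $X=\{0\}$ in III, and $X=V$ in IV.

**Lemma 1.** *Let $\chi\in[0,\chi_{\max}]$, $\eta\in[0,\eta_{\max}]$, $g\in L^2(Q)$ and $g_T\in X$. Let $m\in L^\infty H$ with $m\ge C_0$, and let $|c_i|\le\gamma$ for some $\gamma\in L^\infty H\cap L^2L^6$.*

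*(i) System (4) has a solution with $mq\in L^2L^{4/3}\subset L^2V^*$ and*

$$\|(p,r)\|_{L^\infty V\cap L^2W}+\|(\varepsilon p,r)\|_{H^1H}+\|\tau q\|_{L^\infty H}+\|\sqrt m\,q\|_{L^2(Q)}\le K\big(\|g\|_{L^2(Q)}+\|g_T\|_X\big).\tag{7}$$

*Apart from the fixed data, $K$ depends only on $\gamma$ and, if $\varepsilon=0$, on an upper bound for $\int_Qm$.*

*(ii) If $g=0$ and $g_T=0$, any solution with $mq\in L^2(\delta,T;H)$ for all $\delta>0$ is zero.*

**Proof.** *The estimate.* Suppose first that $p,\tau q,r\in H^1H$. For a constant $\kappa>0$ chosen below, put $M=\int_\Omega p$ and

$$Y=\|\nabla p\|^2+M^2+\tau\|q\|^2+\kappa\|r\|_V^2,\qquad D=\varepsilon\|p_t\|^2+\int_\Omega mq^2+\kappa\|\Delta r\|^2.$$

Write $L_1=c_1p+c_2r+g$ and $L_2=c_3p+c_4r$. Test (4a) with $q$, (4b) with $-p_t$, and (4c) with $\kappa(r-\Delta r)$; these are essentially the multipliers of [RSS]. The terms $(p_t,q)$ cancel, leaving

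$$-\tfrac12Y'+D\le(J*q,q)-(\eta+\kappa\chi)(q,\Delta r)+(L_1+\kappa\chi r,q)+\kappa(L_2,r-\Delta r)-MM'.$$

By (4b) and (2), $(J*q,q)\le\|q\|(\varepsilon a^*\|p_t\|+b^*\|\nabla p\|)$. So the first two terms on the right are at most $N+K\sqrt{YD}$, where

$$N=\|q\|\big(\varepsilon a^*\|p_t\|+(\eta+\kappa\chi)\|\Delta r\|\big).$$

If $\tau>0$, take $\kappa=1$ and $\theta=0$, and note that $N\le K\sqrt{YD}$.

If $\tau=0$, note that $\inf_{\kappa>0}(\eta_{\max}+\kappa\chi_{\max})^2/\kappa=4\chi_{\max}\eta_{\max}$. In both III and IV we can therefore fix $\kappa$ and $\theta\in(0,1)$ with

$$\varepsilon(a^*)^2+(\eta_{\max}+\kappa\chi_{\max})^2/\kappa\le4\theta^2C_0.$$

The Cauchy–Schwarz inequality then gives

$$N\le2\theta\sqrt{C_0}\,\|q\|\big(\varepsilon\|p_t\|^2+\kappa\|\Delta r\|^2\big)^{1/2}\le\theta D.$$

Let $\omega=1+\|\gamma\|_3$ if $\varepsilon>0$, and $\omega=1+\|\gamma\|_3+\|m\|_1^{1/2}$ if $\varepsilon=0$. Then $\omega\in L^2(0,T)$. Poincaré's inequality and $V\subset L^6(\Omega)$ give

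$$\|L_1\|+\|L_2\|\le K\omega\sqrt Y+\|g\|.$$

If $\varepsilon>0$, then $|M'|\le K\|p_t\|\le K\sqrt D$. If $\varepsilon=0$, then $\int_\Omega q=0$, so integrating (4a) gives

$$|M'|=\Big|\int_\Omega(mq-J*q-L_1)\Big|\le K\big(\omega\sqrt D+\|L_1\|\big).$$

Altogether,

$$-\tfrac12Y'+(1-\theta)D\le K\big(\omega\sqrt Y+\|g\|\big)\big(\sqrt D+\sqrt Y\big).$$

The inequalities of Young and Gronwall yield

$$\sup_tY+\int_0^TD\le K\big(Y(T)+\|g\|_{L^2(Q)}^2\big).\tag{8}$$

*Proof of (i).* Let $\Pi$ be the projection onto the first $n$ Neumann eigenfunctions. The projected system is a linear ODE with coefficients in $L^2(0,T)$:

- If $\varepsilon,\tau>0$, it is an ODE for $(p,q,r)$, with $p(T)=0$ and $q(T)=\Pi g_T/\tau$.
- If $\varepsilon=0$, substitute $q=-\Delta p$. Then $p(T)=(I-\tau\Delta)^{-1}\Pi g_T$.
- In III, eliminate $q$ by (4b). The matrix multiplying $-p_t$ is bounded below by $1+\varepsilon C_0-\varepsilon a^*\ge2\sqrt{\varepsilon C_0}-\varepsilon a^*>0$, and $p(T)=0$.

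In each case $Y(T)\le K\|g_T\|_X^2$. All the test functions used above lie in the range of $\Pi$, so (8) holds. Reading off $\Delta p$ and $r_t$ from the equations gives (7), uniformly in $n$.

Now take weak limits, writing (4a) in the form integrated from $t$ to $T$. The term $mq$ passes to the limit because $me\in L^2(Q)$ for every eigenfunction $e$. The limit satisfies (7). Finally, $\|mq\|_{4/3}\le\|m\|^{1/2}\|\sqrt m\,q\|$, so $mq\in L^2L^{4/3}$, and (4a) gives $p+\tau q\in H^1V^*$.

*Proof of (ii).* Since $W\subset L^\infty(\Omega)$, we have $L_1\in L^2(Q)$. Hence $p+\tau q\in H^1(\delta,T;H)$ by (4a). Also $p\in H^1(\delta,T;H)$: this holds by definition if $\varepsilon>0$, and follows from $p=(I-\tau\Delta)^{-1}(p+\tau q)$ if $\varepsilon=0$. So (8) applies on $(\delta,T)$, with $Y(T)=0$. ∎

## 4. Bounds on the states

**Lemma 2.** *There are constants $K$ and $\ell_0$, independent of the control and the state, such that:*

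*(a) in I, $|\varphi|\le\ell_0<\ell$;*

*(b) in III, $\varphi\in L^\infty L^4$, and in II and IV, $\|\varphi\|_{L^\infty L^4}+\|\nabla\mu\|_{L^2(Q)}\le K$;*

*(c) in IV, $|t\varphi|\le K$ in $Q$ and $\|\varphi(T)\|_V\le K$.*

**Proof.** Let $S$ and $R$ be the right sides of (1a) and (1c), so $|S|+|R|\le K(1+|\sigma|)$. We use two standard bounds for the heat equation $\lambda v_t-\Delta v=G$ with fixed $\lambda>0$:

$$\int_0^t\|v_t\|^2\le K\Big(\|v(0)\|_V^2+\int_0^t\|G\|^2\Big),\qquad\|v(t)-e^{t\Delta/\lambda}v(0)\|_{W^{1,4}}\le K\|G\|_{L^\infty H}.\tag{9}$$

The second follows from Duhamel's formula, since $H^{7/4}\subset W^{1,4}$ and $\|e^{t\Delta}\|_{H\to H^{7/4}}\le Kt^{-7/8}$ for bounded $t$. Recall also that $W^{1,4}\subset L^\infty$ and that $e^{t\Delta}$ is a contraction on $L^\infty$.

**(a)** With $\rho=\sigma-\eta\varphi$,

$$\varepsilon\mu_t-\Delta\mu=S-\varphi_t,\qquad\rho_t-\Delta\rho=R-\eta\varphi_t.$$

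Since $\varphi$ takes values in a compact subset of $(-\ell,\ell)$, (1b) shows that $\varphi_t\in H^1H$ and $\|\varphi_t(0)\|\le K$. Differentiate (1b) in time, test with $\varphi_t$, and drop the nonnegative term $\int_\Omega(a+F''(\varphi))\varphi_t^2$. For $Z=\tau\|\varphi_t\|^2+\|\sigma\|^2$ we obtain, using $\sigma_t=\rho_t+\eta\varphi_t$ and then (9),

$$Z(t)\le K+K\int_0^t\big(Z+\|\mu_t\|^2+\|\rho_t\|^2\big)\le K+K\int_0^tZ.$$

Thus $Z\le K$, and (9) bounds $\mu$ and $\rho$ in $L^\infty(Q)$.

For a.e. $x$, (1b) is the ODE

$$\tau\varphi_t+a\varphi+F'(\varphi)=\mu+\chi\rho+\chi\eta\varphi+J*\varphi.$$

Since $as+F'(s)$ has the sign of $s$, we get $\|\varphi(t)\|_\infty\le K+K\int_0^t\|\varphi\|_\infty$. Hence $|\varphi|\le K$, and so $|\tau\varphi_t+F'(\varphi)|\le K$. Choose $\ell_0\in(\|\varphi_0\|_\infty,\ell)$ such that $\pm F'(s)$ exceeds this last constant for $\ell_0\le\pm s<\ell$. Then $|\varphi|$ decreases whenever it exceeds $\ell_0$, which proves (a).

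**(b)** The function $s\mapsto F(s)+\frac a2s^2$ is convex, so $F(\varphi)\le F(0)+\varphi F'(\varphi)+\frac a2\varphi^2$. In III we have $\varphi,\mu,\sigma\in L^\infty H$, so (1b) gives $F'(\varphi)\in L^\infty H$. Then (3) gives $\varphi\in L^\infty L^4$.

In II and IV we have $\varepsilon=\eta=0$. Testing (1c) with $\sigma$ bounds $\sigma$ in $L^\infty H\cap L^2V$, and hence $S$ in $L^\infty H$. Put $w=\mu+\chi\sigma$ and

$$\mathcal E(v)=\int_\Omega F(v)+\tfrac12(av-J*v,v)\ \ge\ \tfrac{c_F}2\|v\|_4^4-K.$$

For a.e. $t$ we have the energy inequality

$$\mathcal E(\varphi(t))\le\mathcal E(\varphi_0)+\int_0^t\langle\varphi_t,w-\tau\varphi_t\rangle\le\mathcal E(\varphi_0)+\int_0^t\langle\varphi_t,w\rangle.$$

To justify it, extend $\varphi$ by $\varphi_0$ for $t<0$ and bound the backward difference quotients of $F(\varphi)+\frac a2\varphi^2$ by convexity. One can pass to the limit because $a\varphi+F'(\varphi)$ lies in $L^2V$ if $\tau=0$, and in $L^2H$ if $\tau>0$. The quadratic term $\frac12(J*\varphi,\varphi)$ has derivative $\langle\varphi_t,J*\varphi\rangle$.

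By (1a) and (1b), $\int_\Omega w=\int_\Omega(\tau S+F'(\varphi))$. So (3) and Poincaré's inequality give $\|w\|\le K(\|\nabla w\|+1+\|\varphi\|_4^4)$. Therefore

$$\langle\varphi_t,w\rangle=-(\nabla\mu,\nabla w)+(S,w)\le-\tfrac12\|\nabla\mu\|^2+K\big(1+\|\nabla\sigma\|^2+\|\varphi\|_4^4\big).$$

Gronwall's lemma proves (b).

**(c)** By (9), $t\sigma$ is bounded in $H^1H\cap L^\infty W^{1,4}$. By (1b),

$$\nabla\mu=(a+F''(\varphi))\nabla\varphi+E,\qquad E=\varphi\nabla a-\nabla(J*\varphi)-\chi\nabla\sigma.\tag{10}$$

By (b) and (2), $tE$ and $tS+\varphi$ are bounded in $L^\infty L^4$.

*Boundedness.* We use De Giorgi's truncation. For $k\ge0$ put

$$z_k=(t\varphi-k)^+,\qquad\Omega_k(t)=\{z_k(t)>0\},\qquad\psi(k)=\int_0^T|\Omega_k(t)|^{1/2}\,dt.$$

Testing $(t\varphi)_t-\Delta(t\mu)=tS+\varphi$ with $z_k$ gives

$$\tfrac12\tfrac d{dt}\|z_k\|^2+C_0\|\nabla z_k\|^2\le K|\Omega_k|^{1/4}\|z_k\|_V.$$

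Hence $\sup_t\|z_k\|^2+\int_0^T\|z_k\|_6^2\le K\psi(k)$. For $k'>k$, write $|\Omega_{k'}|^{1/2}=|\Omega_{k'}|^{1/6}|\Omega_{k'}|^{1/3}$ and apply Chebyshev's inequality in $L^2$ and $L^6$:

$$(k'-k)^{7/3}\psi(k')\le\int_0^T\|z_k\|^{1/3}\|z_k\|_6^2\le K\psi(k)^{7/6}.$$

Stampacchia's lemma [KS, Ch. II, Lemma B.1] says that a nonincreasing $\psi\ge0$ satisfying such an inequality, with exponent $7/6>1$, vanishes at a level depending only on $K$ and a bound for $\psi(0)$. Here $\psi(0)\le T|\Omega|^{1/2}$. The same argument applies to $-t\varphi$, so $|t\varphi|\le K$.

*The terminal value.* For $0<\delta<T/4$ and $t\ge T/2$, put $v^\delta(t)=\delta^{-1}\int_{t-\delta}^tv$. Then $\varphi_t^\delta=\Delta\mu^\delta+S^\delta$ by (1a). The difference quotient of (1b) therefore reads

$$\mu_t^\delta=m_\delta\Delta\mu^\delta-J*\Delta\mu^\delta+g_\delta,\qquad g_\delta=m_\delta S^\delta-J*S^\delta-\chi\sigma_t^\delta.$$

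Here $m_\delta$ is $a$ plus the mean of $F''$ between $\varphi(t-\delta)$ and $\varphi(t)$. Thus $C_0\le m_\delta\le K$, and $g_\delta$ is bounded in $L^2(T/2,T;H)$. Testing with $-\Delta\mu^\delta$ gives

$$\tfrac12\tfrac d{dt}\|\nabla\mu^\delta\|^2+C_0\|\Delta\mu^\delta\|^2\le\big(b^*\|\nabla\mu^\delta\|+\|g_\delta\|\big)\|\Delta\mu^\delta\|.$$

By Young's inequality and (b), $\|\nabla\mu^\delta(t)\|^2\le\|\nabla\mu^\delta(s)\|^2+K$ for $T/2\le s\le t$. Average over $s\in(T/2,3T/4)$ and let $\delta\to0$. This bounds $\nabla\mu$ in $L^\infty(3T/4,T;H)$, and (10) then bounds $\varphi$ in $L^\infty(3T/4,T;V)$. Since $\varphi\in C([0,T];H)$, the bound also holds at $t=T$. ∎

## 5. Proof of the Theorem

Fix $\bar u\in U$ and a state $(\bar\varphi,\bar\mu,\bar\sigma)$. Let $(\varphi,\mu,\sigma)$ be any state for any $u\in U$, and put

$$h=u-\bar u=(h_P,h_\chi,h_\eta,h_C),\qquad(\xi,\nu,\zeta)=(\varphi-\bar\varphi,\ \mu-\bar\mu,\ \sigma-\bar\sigma).$$

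Constants may now depend on the fixed state, but not on $u$ or its state.

### Step 1. The duality identity

For a continuous function $\phi$ write $[\phi]=\int_0^1\phi(\bar\varphi+s\xi)\,ds$. Put

$$m=a+[F''],\quad c_1=(P\bar\sigma-A)[f'],\quad c_2=-C\bar\sigma[f'],\quad c_3=Pf(\varphi),\quad c_4=-B-Cf(\varphi).\tag{11}$$

Subtracting the two state systems gives, with no remainder,

$$\begin{aligned}(\varepsilon\nu+\xi)_t-\Delta\nu-c_1\xi-c_3\zeta&=h_P\bar\sigma f(\bar\varphi),\\ \tau\xi_t+m\xi-J*\xi-\chi\zeta-\nu&=h_\chi\bar\sigma,\\ \zeta_t-\Delta\zeta+\eta\Delta\xi-c_2\xi-c_4\zeta&=-h_\eta\Delta\bar\varphi-h_C\bar\sigma f(\bar\varphi).\end{aligned}\tag{12}$$

The functions $\varepsilon\nu+\xi$, $\tau\xi$ and $\zeta$ vanish at $t=0$.

The coefficients (11) satisfy the hypotheses of Lemma 1 with $\gamma=K(1+|\bar\sigma|)$. Indeed, by (3) or Lemma 2(a),

$$C_0\le m\le K(1+\varphi^2+\bar\varphi^2).\tag{13}$$

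So Lemma 2 gives $m\in L^\infty H$, and $\int_Qm\le K$ when $\varepsilon=0$. In particular, the constant in (7) is independent of $u$.

Given $g\in L^2(Q)$ and $g_T\in X$, let $(p,q,r)$ be a solution from Lemma 1(i). We have the integration by parts formula

$$\begin{aligned}&\int_0^T\big[\langle(\varepsilon\nu+\xi)_t,p\rangle+\tau(\xi_t,q)+\langle\zeta_t,r\rangle\big]\\&\qquad=(g_T,\xi(T))-\int_0^T\big[\langle(p+\tau q)_t,\xi\rangle+\varepsilon(p_t,\nu)+(r_t,\zeta)\big],\end{aligned}$$

where the terminal term is read as $0$ in III.

To prove it, expand in Neumann eigenfunctions. The coefficients of $\varepsilon\nu+\xi$, $\tau\xi$, $\zeta$, $p$, $\tau q$ and $r$ are absolutely continuous; when $\varepsilon=0$, use $p=(I-\tau\Delta)^{-1}(p+\tau q)$. Apply the product rule to each mode of $(\varepsilon\nu+\xi,p)+\tau(\xi,q)+(\zeta,r)$ and sum. The series converge because each pairing is between $L^2V^*$ and $L^2V$, or within $L^2H$.

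Now test the equations (12) with $p$, $q$ and $r$, add, and use this formula. The terms with $\nu$ cancel by (4b), those with $\zeta$ cancel by (4c), and those with $\xi$ reduce to $g\xi$ by (4a). We obtain

$$\boxed{\ \int_Qg\,\xi+(g_T,\xi(T))=h\cdot\mathcal G(p,q,r).\ }\tag{14}$$

### Step 2. Stability and uniqueness of the state

By (7), the right side of (14) is at most $K|h|(\|g\|_{L^2(Q)}+\|g_T\|_X)$. As $g$ and $g_T$ are arbitrary,

$$\|\xi\|_{L^2(Q)}\le K|h|,\qquad\text{and outside regime III also}\qquad\|\xi(T)\|_{X^*}\le K|h|.\tag{15}$$

If $h=0$, then $\xi=0$. The third equation of (12) gives $\zeta=0$, and the second gives $\nu=0$. This proves part 1.

### Step 3. The adjoint system

For $u=\bar u$, the coefficients (11) are those of (5). The terminal datum in (5) lies in $X$; in IV this uses Lemma 2(c). So Lemma 1(i) gives a solution with the regularity stated in part 2.

Let $(p,q,r)$ be the difference of two solutions. By Lemma 1(ii) it suffices to show that $mq\in L^2(\delta,T;H)$ for every $\delta>0$.

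- In I and IV, $m$ is bounded for $t>\delta$, by Lemma 2(a) and (c).
- In III, $p_t\in L^2H$, so the claim follows from (4a).
- In II, put $y=p+\tau q$. Then $p=(I-\tau\Delta)^{-1}y\in L^\infty V$ and $\Delta p=-q\in L^\infty H$, so $p\in L^\infty(Q)$. For a.e. $x$, (4a) is the ODE
$$-y_t+\frac m\tau(y-p)=G:=J*q+c_1p+c_2r,\qquad y(T)=0,$$
and $G\in L^1L^6$. Since $m>0$, we get $|y|\le\|p\|_{L^\infty(Q)}+\int_0^T|G|\,dt$, so $q\in L^\infty L^6$. As $\bar\varphi\in L^\infty V$, (3) gives $m\in L^\infty L^3$. Hence $mq\in L^\infty H$.

This proves part 2.

### Step 4. The derivative of the cost

In (14) choose the midpoint data

$$g=\beta_Q\Big(\frac{\varphi+\bar\varphi}2-\varphi_Q\Big),\qquad g_T=\beta_\Omega\Big(\frac{\varphi(T)+\bar\varphi(T)}2-\varphi_\Omega\Big).$$

They are bounded in $L^2(Q)\times X$ uniformly in $u$, by (15) and, in IV, Lemma 2(c). Call the corresponding solution $(p_u,q_u,r_u)$. The left side of (14) is now exactly the increment of the two tracking terms of $\mathcal J$. Hence

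$$j(u)-j(\bar u)=(u-\bar u)\cdot\Big[\mathcal G(p_u,q_u,r_u)+\alpha\Big(\frac{u+\bar u}2-u_*\Big)\Big].\tag{16}$$

Let $u_n\to\bar u$. Index the associated objects by $n$, and mark the coefficients in (5) with a bar. By (15), the midpoint data converge in $L^2(Q)\times V^*$ to the data in (5). By (7) and (15) we may pass to a subsequence along which:

- $(p_n,q_n,r_n)$ converges weakly, or weakly-$*$, in the spaces of (7) to some $(p,q,r)$;
- $\varphi_n\to\bar\varphi$ a.e., with a majorant in $L^2(Q)$.

Dominated convergence and (13) give $c_{i,n}\to\bar c_i$ and $\sqrt{m_n}\to\sqrt{\bar m}$ in $L^2(Q)$. So $\sqrt{m_n}\,q_n\rightharpoonup\sqrt{\bar m}\,q$ in $L^1(Q)$, and also in $L^2(Q)$, where the sequence is bounded by (7). Multiplying once more by $\sqrt{m_n}$ gives

$$m_nq_n\rightharpoonup\bar mq\quad\text{in }L^1(Q).$$

We can therefore pass to the limit in (4), with (4a) integrated from $t$ to $T$. As in Lemma 1, $\sqrt{\bar m}\,q\in L^2(Q)$ implies $p+\tau q\in H^1V^*$. Thus the limit solves the adjoint system, and it equals $(\bar p,\bar q,\bar r)$ by Step 3.

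The limit does not depend on the subsequence, and $\mathcal G$ is linear and bounded. Hence $\mathcal G(p_u,q_u,r_u)\to\mathcal G(\bar p,\bar q,\bar r)$ as $u\to\bar u$, and (16) proves part 3.

Finally, $j$ is continuous on the compact set $U$, so it attains its minimum. At a local minimizer $\bar u$, the right derivative of $s\mapsto j(\bar u+s(u-\bar u))$ at $0$ is nonnegative. This is (6). ∎

**Remark.** For their strong states in regime I, which have $\bar\varphi_t\in L^\infty(Q)$, [RSS] also record that $\bar q\in H^1H$ and $\bar p,\bar r\in W^{1,\infty}H\cap H^1V\cap L^\infty W$. This follows directly. Since $\bar m$ is bounded, (4a) gives $\bar q\in H^1H$. Then (4b) and (4c) are heat equations with zero terminal data and right sides in $H^1H$.

## References

[Ba] V. Barbu, Necessary conditions for nonconvex distributed control problems governed by elliptic variational inequalities, *J. Math. Anal. Appl.* 80 (1981), 566–597.

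[CRS] P. Colli, E. Rocca, J. Sprekels, Asymptotic analysis of an optimal control problem for a phase field tumor growth model with hyperbolic relaxation of the chemical potential, arXiv:2610.04380.

[DRST] E. Davoli, E. Rocca, L. Scarpa, L. Trussardi, Local asymptotics and optimal control for a viscous Cahn–Hilliard–reaction–diffusion model for tumor growth, *ESAIM Control Optim. Calc. Var.* 31 (2025), article 31.

[DS] M. C. Delfour, K. Sturm, Parametric semidifferentiability of minimax of Lagrangians: averaged adjoint approach, *J. Convex Anal.* 24 (2017), 1117–1142.

[Fo] M. Fornoni, Maximal regularity and optimal control for a non-local Cahn–Hilliard tumour growth model, arXiv:2402.04204.

[KS] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[RSS] E. Rocca, L. Scarpa, A. Signori, Parameter identification for nonlocal phase field models for tumor growth via optimal control and asymptotic analysis, *Math. Models Methods Appl. Sci.* 31 (2021); arXiv:2009.11159. Theorem numbers refer to the arXiv version.

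[SS] L. Scarpa, A. Signori, On a class of non-local phase-field models for tumor growth with possibly singular potentials, chemotaxis, and active transport, *Nonlinearity* 34 (2021), 3199–3250.

[St] K. Sturm, Minimax Lagrangian approach to the differentiability of nonlinear PDE constrained shape functions without saddle point assumption, *SIAM J. Control Optim.* 53 (2015), 2017–2039.
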